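\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defi}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}

\title{An asymptotic solution of the induced forbidden subposet problem for almost all posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Methuku and P\'alv\"olgyi proved that a family of subsets of $[n]$ with no induced copy of a poset $P$ has at most $C_P\mb$ members. We determine the best constant asymptotically for almost every poset: it is $(\frac12+o(1))|P|$. In particular the middle levels, which are known not to be optimal in general, are optimal up to a factor $1+o(1)$ for almost every $P$. We also find the asymptotics of the Boolean Ramsey numbers of almost every poset, and of the largest constant among posets of height two. The main tool is a Sauer--Shelah type theorem with the optimal constant: a family of Lubell mass $(1+o(1))m$ contains as a trace every system of $O(m)$ subsets of an $m$-element set.
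\end{abstract}

\section{Introduction}

Let $La^{\#}(n,P)$ be the largest size of a family of subsets of $[n]=\{1,\dots,n\}$ with no induced copy of the poset $P$. Methuku and P\'alv\"olgyi \cite{MP} showed that $La^{\#}(n,P)\le C_P\mb$ for a constant $C_P$. The true size of this constant has been found only for special posets. We find it asymptotically for a typical one. A statement holds for \emph{almost every} poset if the proportion of partial orders on $[r]$ that satisfy it tends to $1$ as $r\to\infty$.

\begin{thm}\label{main}
Let $\eps>0$. For almost every poset $P$ on $r$ elements and every $n\ge r^3$,
\[
\Big(\frac12-\eps\Big)r\mb\le La^{\#}(n,P)\le\Big(\frac12+\eps\Big)r\mb .
\]
The lower bound is attained by a union of consecutive levels.
\end{thm}

The upper bound uses no randomness. Call a poset \emph{three-layered} if it is the disjoint union of three possibly empty antichains $A,B,C$ such that every relation $x<y$ goes from an earlier antichain to a later one, and every element of $A$ is below every element of $C$. Almost every poset is of this kind, with $|A|$ and $|C|$ close to $r/4$ \cite{KR}. So is every poset of height two.

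\begin{thm}\label{layered}
For every $\eps>0$ there is an $r_0$ such that for every three-layered poset $P$ on $r\ge r_0$ elements and every $n$,
\[
La^{\#}(n,P)\le\big(|A|+|C|+\eps r\big)\mb .
\]
\end{thm}

We prove this by turning the poset problem into a problem about traces. The \emph{Lubell mass} of a family $\G\subseteq2^E$ is $\ell(\G)=\sum_{G\in\G}\binom{|E|}{|G|}^{-1}$, the expected number of its members on a uniformly random maximal chain. We say that $\G$ \emph{contains $\cS\subseteq2^{[m]}$ as a trace} if there is an injection $\sigma:[m]\to E$ such that every $S\in\cS$ equals $\sigma^{-1}(G)$ for some $G\in\G$. For $\F\subseteq2^{[n]}$ put
\[
w(\F)=\sum_{t}\Big(\frac1{t+1}+\frac1{n-t+1}\Big),
\]
where $t$ runs over the distinct sizes of members of $\F$. This will be a small error term.

\begin{lem}\label{reduction}
Let $P$ be three-layered, let $q\ge3$ satisfy $\binom q2\ge|B|$, and let $m=|A|+|C|+q$. There is a system $\cS_P$ of $|B|$ subsets of $[m]$ with the following property. If every family that does not contain $\cS_P$ as a trace has Lubell mass at most $L$, then every induced $P$-free family $\F$ satisfies
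\[
\ell(\F)\le\frac{L}{1-4\eps}+\frac{w(\F)}{\eps}+\frac{32}{\eps^2}\qquad\text{for all }0<\eps<\tfrac14 .
\]
\end{lem}

The following theorem, which supplies $L$, is the core of the paper.

\begin{thm}\label{traces}
For all $\eps>0$ and $K\ge1$ there is an $m_0$ such that the following holds for $m\ge m_0$. Every family of Lubell mass at least $(1+\eps)m$ contains as a trace every $\cS\subseteq2^{[m]}$ with $|\cS|\le Km$.
\end{thm}

The factor $1+\eps$ cannot be replaced by $1$, since $2^{[m-1]}$ has Lubell mass $m$. The theorem is also false for $\cS=2^{[m]}$, as we show in Section \ref{sec:concl}, so it cannot be proved by finding a shattered $m$-element set.

The remainder of this section reviews earlier work, states two corollaries and collects the tools. Lemma \ref{reduction} is proved in Section \ref{sec:red}, and Theorem \ref{traces} in Section \ref{sec:traces}. Section \ref{sec:main} deduces the results on posets, and Section \ref{sec:concl} describes what remains open.

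\subsection{Forbidden weak subposets}

\begin{defi}
A \emph{weak copy} of $P$ in $\F$ is an injection $f:P\to\F$ such that $x<y$ implies $f(x)\subset f(y)$. The largest size of a family $\F\subseteq2^{[n]}$ with no weak copy of $P$ is denoted by $La(n,P)$.
\end{defi}

Erd\H{o}s's theorem on chains \cite{Erd} gives $La(n,P)\le(|P|-1)\mb$. Gr\'osz, Methuku and Tompkins \cite{GMT} improved the coefficient to $O(h\log(|P|/h+2))$ for posets of height $h$ and large $n$. Hence the weak coefficient of almost every poset is $O(\log|P|)$, exponentially smaller than the induced one.

Bukh \cite{Bukh} and Griggs and Lu \cite{GL} conjectured that a union of middle levels is always asymptotically extremal. Ellis, Ivan and Leader \cite{EIL} disproved this, and Tompkins \cite{Tom} showed that it fails even for the four-element diamond.

\subsection{Forbidden induced subposets}

\begin{defi}
A weak copy $f$ is \emph{induced} if $f(x)\subset f(y)$ holds only when $x<y$. A family is \emph{induced $P$-free} if it contains no induced copy of $P$. Let $e^{\#}(P)$ be the largest $k$ such that, for every $n$, the union of any $k$ consecutive levels of $2^{[n]}$ is induced $P$-free.
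\end{defi}

The induced form of the middle levels conjecture \cite{Pat} states that $La^{\#}(n,P)=(e^{\#}(P)+o(1))\mb$. It holds for posets whose Hasse diagram is a tree, by Boehnlein and Jiang \cite{BJ}, and it is false in general \cite{EIL}. Theorem \ref{main} shows that for almost every $P$ it is correct up to a factor that tends to $1$ as $|P|\to\infty$.

The constant obtained in \cite{MP} from forbidden hypermatrices is typically exponential in $|P|$. M\'eroueh \cite{Mer} proved that even the Lubell mass of an induced $P$-free family is bounded. Tomon \cite{Tomon} obtained the constant $|P|^{c(h)}$ for posets of height $h$. The work closest to ours is that of Lu and Milans \cite{LM}. They proved the coefficient $4r+O(\sqrt r)$ for all $r$-element posets of height two, and $r/2+O(\sqrt r)$ for the standard example on $r$ elements. We show that the standard example is asymptotically the worst case.

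\begin{cor}\label{heighttwo}
The maximum of $\limsup_{n\to\infty} La^{\#}(n,P)/\mb$ over all posets $P$ of height two on $r$ elements is $(\frac12+o(1))r$.
\end{cor}

The \emph{Boolean Ramsey number} $R_k(P)$ is the least $n$ such that every $k$-colouring of $2^{[n]}$ has a monochromatic induced copy of $P$. See \cite{AW} for its connection with the Lubell mass, and \cite{GHM} for recent work.

\begin{cor}\label{ramsey}
For almost every poset $P$ on $r$ elements, $R_k(P)=(\frac12+o(1))kr$ uniformly for $1\le k\le2^{\sqrt r}$.
\end{cor}

\subsection{Traces and product measures}

Let $\mu_p$ be the law of the random subset that contains each element of the ground set independently with probability $p$. The beta integral gives
\begin{equation}\label{beta}
\ell(\G)=(|E|+1)\int_0^1\mu_p(\G)\,dp\qquad\text{for }\G\subseteq2^E .
\end{equation}
For $T\subseteq E$ write $\G|_T=\{G\cap T:G\in\G\}$. The set $T$ is \emph{shattered} if $\G|_T=2^T$. The shattered sets form a down-set $\Sh(\G)$. We need a weighted form of Pajor's version \cite{Paj} of the Sauer--Shelah lemma. Shattering was first applied to induced subposets in \cite{LM}.

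\begin{lem}\label{pajor}
Every family $\cH$ satisfies $\ell(\cH)\le2\ell(\Sh(\cH))$.
\end{lem}

\begin{proof}
We show that $\mu_p(\cH)\le\mu_p(\Sh(\cH))$ for $p\le\frac12$, by induction on the size of the ground set. This is clear for the empty ground set. Otherwise fix an element $x$, and let $\cH_0=\{H\in\cH:x\notin H\}$ and $\cH_1=\{H\setminus\{x\}:x\in H\in\cH\}$. The family $\cH$ shatters $T$ whenever $\cH_0\cup\cH_1$ does, and it shatters $T\cup\{x\}$ whenever $\cH_0\cap\cH_1$ shatters $T$. Hence
\[
\mu_p(\Sh(\cH))\ge(1-p)\mu_p(\cH_0\cup\cH_1)+p\mu_p(\cH_0\cap\cH_1)\ge(1-p)\mu_p(\cH_0)+p\mu_p(\cH_1)=\mu_p(\cH).
\]
Complementing all members of $\cH$ does not change $\Sh(\cH)$, so also $\mu_{1-p}(\cH)\le\mu_p(\Sh(\cH))$. Now integrate and use \eqref{beta}.
\end{proof}

The second tool is the Kahn--Kalai--Linial theorem for general product spaces.

\begin{thm}[Bourgain--Kahn--Kalai--Katznelson--Linial \cite{BKKKL}]\label{kkl}
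There is an absolute constant $c>0$ with the following property. Let $\Omega$ be a finite probability space and let $\cA\subseteq\Omega^N$ have measure $\theta$. Then there is a coordinate $i$ such that, with probability at least $c\min\{\theta,1-\theta\}\ln N/N$, the line in direction $i$ through a random point meets both $\cA$ and its complement.
\end{thm}

The third tool is a transportation inequality. We prove it by Marton's coupling method \cite{Mar}; see Dembo \cite{Dem} for related inequalities. A \emph{partial word} is a word in which some positions are blank. For a partial word $\xi$ and a set of words $\cA$, let $d(\xi,\cA)$ be the least number of non-blank positions in which $\xi$ differs from a word of $\cA$.

\begin{lem}\label{coupling}
Let $\Omega$ be a finite probability space with measure $\pi$ of full support, and let $\cA\subseteq\Omega^N$ have measure $\theta>0$. Obtain $\xi$ from a random word of $\Omega^N$ by blanking each position independently with probability $\eps\in(0,1)$. Then
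\[
\E\,d(\xi,\cA)\le\frac{\ln(1/\theta)}{2\eps}.
\]
\end{lem}

\begin{proof}
Let $g$ be a random word conditioned to lie in $\cA$, and let $\nu_i$ be the law of $g_i$ given $g_1,\dots,g_{i-1}$. We generate $g$ and $\xi$ together, one position at a time. At position $i$ we use a maximal coupling of $\nu_i$ with the law of $\xi_i$. Both words then have the required distributions. Given the earlier positions, the probability that $\xi_i$ is non-blank and differs from $g_i$ is
\[
\sum_{a\in\Omega}\pi(a)\max\{1-\eps-u_a,0\},\qquad\text{where }u_a=\nu_i(a)/\pi(a).
\]
For $0\le u\le1$ we have $1-\eps-u\le(1-u)^2/(4\eps)\le(u\ln u-u+1)/(2\eps)$, and the last expression is nonnegative for all $u\ge0$. So the displayed sum is at most $D(\nu_i\|\pi)/(2\eps)$, where $D$ is relative entropy. By the chain rule, $\sum_i\E D(\nu_i\|\pi)=\ln(1/\theta)$.
\end{proof}

The bound does not depend on $N$. This is what will let us treat linearly many sets at once.

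\section{Proof of Lemma \ref{reduction}}\label{sec:red}

Identify $[m]$ with the disjoint union of $A$, $C$ and a set $Q$ of size $q$. Give the elements $y\in B$ distinct two-element sets $Q_y\subset Q$, and put
\[
S_x=\{x\}\quad(x\in A),\qquad S_z=[m]\setminus\{z\}\quad(z\in C),
\]
\[
S_y=\{x\in A:x<y\}\cup\{z\in C:y\not<z\}\cup Q_y\quad(y\in B).
\]
These sets form an induced copy of $P$ in $2^{[m]}$. Let $\cS_P=\{S_y:y\in B\}$.

Let $\F\subseteq2^{[n]}$ be induced $P$-free. We look for an interval that carries almost all the mass of $\F$, and whose endpoints can be modified to provide the layers $A$ and $C$. The next notion is a variant of the pivots used in \cite{LM,Mer}.

\begin{defi}
Let $X\in\F$. An element $e\notin X$ is an \emph{outer pivot} of $X$ if some $F\in\F$ satisfies $e\in F\subseteq X\cup\{e\}$. An element $e\in X$ is an \emph{inner pivot} of $X$ if some $F\in\F$ satisfies $e\notin F\supseteq X\setminus\{e\}$. The set $X$ is \emph{flexible} if at most $\eps(n-|X|)$ elements outside $X$ fail to be outer pivots, and at most $\eps|X|$ elements of $X$ fail to be inner pivots.
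\end{defi}

Let $\F'$ be the family of flexible members of $\F$.

\begin{claim}\label{flex}
$\ell(\F')\ge\ell(\F)-w(\F)/\eps$.
\end{claim}

\begin{proof}
Consider the pairs $(X,e)$ in which $X\in\F$ has size $t$ and $e\notin X$ is not an outer pivot of $X$. The map $(X,e)\mapsto X\cup\{e\}$ is injective. Indeed, a second $t$-element member of $\F$ inside $X\cup\{e\}$ would contain $e$ and make it an outer pivot. So there are at most $\binom n{t+1}=\frac{n-t}{t+1}\binom nt$ such pairs, and at most $\binom nt/(\eps(t+1))$ members of size $t$ violate the first condition of flexibility. Taking complements, at most $\binom nt/(\eps(n-t+1))$ violate the second. Now sum over $t$.
\end{proof}

We may assume that $\ell(\F')>32/\eps^2$, as otherwise the lemma follows from Claim \ref{flex}. For $X\subseteq Y$ let $\F'[X,Y]=\{F\setminus X:F\in\F',\ X\subseteq F\subseteq Y\}$, regarded as a family on the ground set $Y\setminus X$.

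\begin{claim}\label{interval}
There are $X\subseteq Y$ in $\F'$ such that $\ell(\F'[X,Y])\ge\ell(\F')-32/\eps^2$, and at least $(1-4\eps)|Y\setminus X|$ elements of $Y\setminus X$ are both outer pivots of $X$ and inner pivots of $Y$.
\end{claim}

\begin{proof}
Take a uniformly random maximal chain, and let $Z$ be the number of members of $\F'$ on it. If $Z\ge1$, let $X$ and $Y$ be the smallest and the largest of them. Call $(X,Y)$ \emph{exceptional} if more than $2\eps|Y\setminus X|$ elements of $Y\setminus X$ are not outer pivots of $X$, or more than $2\eps|Y\setminus X|$ of them are not inner pivots of $Y$.

Given $X$, the next $s$ elements added along the chain form a uniformly random $s$-subset of $[n]\setminus X$. As $X$ is flexible, the Chernoff bound for the hypergeometric distribution shows that more than $2\eps s$ of them fail to be outer pivots with probability at most $e^{-\eps s/3}$. The symmetric statement holds for the $s$ elements added just before $Y$. If $|Y\setminus X|=s$ then $Z\le s+1$. Thus the exceptional pairs contribute at most
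\[
2\sum_{s\ge1}(s+1)e^{-\eps s/3}\le2(1-e^{-\eps/3})^{-2}\le32/\eps^2
\]
to $\E Z=\ell(\F')$. Given $(X,Y)$, the part of the chain between $X$ and $Y$ is uniform, so the conditional expectation of $Z$ is $\ell(\F'[X,Y])$. Hence some pair that is not exceptional has the required mass.
\end{proof}

Fix such a pair. Let $E\subseteq Y\setminus X$ be the set of elements that are pivots of both kinds, and let $\G=\F'[X,Y]|_E$. Restricting a family to a subset of its ground set cannot decrease $\mu_p$. So \eqref{beta} and the two claims give
\begin{equation}\label{massG}
\ell(\G)\ge\frac{|E|+1}{|Y\setminus X|+1}\,\ell(\F'[X,Y])\ge(1-4\eps)\Big(\ell(\F)-\frac{w(\F)}\eps-\frac{32}{\eps^2}\Big).
\end{equation}

Suppose that $\G$ contains $\cS_P$ as a trace, by means of $\sigma:[m]\to E$. For $x\in A$, $y\in B$ and $z\in C$ we can then choose members of $\F$ with
\[
\sigma(x)\in F_x\subseteq X\cup\{\sigma(x)\},\qquad
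\sigma(z)\notin F_z\supseteq Y\setminus\{\sigma(z)\},\qquad
X\subseteq F_y\subseteq Y,\quad \sigma^{-1}(F_y)=S_y .
\]
We have $\sigma^{-1}(F_v)=S_v$ for every $v\in P$. Hence these sets are distinct, and $F_u\subset F_v$ implies $u<v$. Conversely, $x<y$ gives $F_x\subseteq X\cup\{\sigma(x)\}\subseteq F_y$, and $y<z$ gives $F_y\subseteq Y\setminus\{\sigma(z)\}\subseteq F_z$. Also $F_x\subseteq Y\setminus\{\sigma(z)\}\subseteq F_z$ for all $x$ and $z$. This is an induced copy of $P$, a contradiction. Therefore $\ell(\G)\le L$, and the lemma follows from \eqref{massG}. \qed

\section{Proof of Theorem \ref{traces}}\label{sec:traces}

After rescaling $\eps$, we may assume that $1/\eps\ge100$ is an integer and that $\G\subseteq2^E$ satisfies $\ell(\G)\ge(1+14\eps)m$. Throughout, $\eps$ and $K$ are fixed and $m$ is large. We may also assume that $\G$ shatters no set of size $m$. Put
\[
\Pi=\{\eps,2\eps,\dots,1-\eps\},\qquad\eta=\eps^2/(2K).
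\]

We will find a set $V$, slightly larger than $m$, on which almost every trace occurs. A random injection of $[m]$ into $V$ will then realize $\cS$ except at a few points, and these points will be moved to a small reserve $R$ on which every trace occurs.

\begin{defi}
Let $V,R\subseteq E$ be disjoint. A set $T\subseteq V$ is \emph{good} for $(V,R)$ if for every $U\subseteq R$ some $G\in\G$ satisfies $G\cap(V\cup R)=T\cup U$. Let $\varphi_p(V,R)$ be the $\mu_p$-measure of the family of good subsets of $V$.
\end{defi}

If $T$ is good for $(V,R)$, and $V'\subseteq V$ and $R'\subseteq R$, then $T\cap V'$ is good for $(V',R')$. So deleting elements from $V$ or $R$ never decreases $\varphi_p$.

\begin{claim}\label{start}
There are disjoint $V,R\subseteq E$ with $(1+6\eps)m\le|V|\le2m$ and $|R|\ge\eps m$ such that $\varphi_p(V,R)\ge\eps/2$ for every $p\in\Pi$.
\end{claim}

\begin{proof}
Let $\alpha=(1+8\eps)m/|E|$ and $\beta=2\eps m/|E|$. Since $|E|\ge\ell(\G)-1$, we have $\alpha+\beta<1$. Independently put each element of $E$ into $V$ with probability $\alpha$, into $R$ with probability $\beta$, and into neither set otherwise. Thus $(V,R)$ is a random word over a three-letter alphabet.

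Fix $p\in\Pi$. Let $T$ be a $\mu_p$-random subset of $V$, and consider the family
\[
\cH=\{G\setminus V:G\in\G,\ G\cap V=T\}
\]
on the ground set $E\setminus V$. The set $T$ is good if and only if $R\in\Sh(\cH)$.

List the elements of $T$, then those of $E\setminus V$, then those of $V\setminus T$, each in random order. By symmetry this defines a uniformly random maximal chain of $2^E$. All but $|V|$ of its sets lie between $T$ and $T\cup(E\setminus V)$. Therefore
\begin{equation}\label{lowerH}
\E\,\ell(\cH)\ge\ell(\G)-\E|V|\ge6\eps m .
\end{equation}

Now condition on $V$ and $T$, and take a random maximal chain of $2^{E\setminus V}$ through $R$. By symmetry this chain is uniform too. If $R\notin\Sh(\cH)$, then at most $|R|$ of its sets lie in the down-set $\Sh(\cH)$. In any case at most $m$ of them do, since every set shattered by $\cH$ is shattered by $\G$. Taking expectations and using Lemma \ref{pajor}, we get
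\[
\E\,\ell(\cH)\le2\,\E\,\ell(\Sh(\cH))\le2\,\E|R|+2m\Pr(T\text{ is good})=4\eps m+2m\,\E\varphi_p(V,R).
\]
With \eqref{lowerH} this yields $\E\varphi_p(V,R)\ge\eps$. Hence the set $\cA_p$ of words $(V,R)$ with $\varphi_p(V,R)\ge\eps/2$ has measure at least $\eps/2$.

It remains to find one pair that works for all $p\in\Pi$. Blank each position of the random word independently with probability $\eps$. Call the result $\xi$, and let $V_0\subseteq V$ and $R_0\subseteq R$ consist of the elements that were not blanked. By Lemma \ref{coupling},
\[
\E\sum_{p\in\Pi}d(\xi,\cA_p)\le\frac{\ln(2/\eps)}{2\eps^2}=O(1).
\]
By the inequalities of Markov and Chebyshev, there is an outcome in which this sum is $O(1)$ and
\[
|V_0|=((1-\eps)(1+8\eps)+o(1))m,\qquad|R_0|=(2\eps(1-\eps)+o(1))m .
\]
For each $p\in\Pi$, delete from $V_0$ and $R_0$ the positions where $\xi$ differs from a nearest word of $\cA_p$. Only $O(1)$ elements are deleted, so the resulting pair has the required sizes. For every $p\in\Pi$ it is contained, component by component, in a pair from $\cA_p$. Hence it has $\varphi_p\ge\eps/2$.
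\end{proof}

\begin{claim}\label{boost}
There are disjoint $V,R\subseteq E$ with $(1+5\eps)m\le|V|\le2m$ and $|R|\ge\eps m$ such that $\varphi_p(V,R)\ge1-\eta$ for every $p\in\Pi$.
\end{claim}

\begin{proof}
Start with the pair from Claim \ref{start}. Suppose that $|V|\ge m$ and that $\varphi_p(V,R)<1-\eta$ for some $p\in\Pi$. Apply Theorem \ref{kkl} to the good subsets of $V$ under $\mu_p$, noting that $\eta\le\eps/2$. It gives an $e\in V$ such that, for a $\mu_p$-random $T\subseteq V\setminus\{e\}$, exactly one of $T$ and $T\cup\{e\}$ is good with probability at least $c\eta\ln m/(2m)$.

If at least one of $T$ and $T\cup\{e\}$ is good for $(V,R)$, then $T$ is good for $(V\setminus\{e\},R)$. Since $\min\{p,1-p\}\ge\eps$, deleting $e$ increases $\varphi_p$ by at least $c\eps\eta\ln m/(2m)$. It does not decrease any other $\varphi_{p'}$. So the process stops after $O(m/\ln m)$ deletions in total, and at that point $|V|\ge(1+5\eps)m$.
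\end{proof}

Fix the pair given by Claim \ref{boost}, and let $\cA\subseteq\{0,1\}^V$ consist of the indicator words of the good sets. Let $\sigma:[m]\to V$ be a uniformly random injection. For $S\subseteq[m]$, let $\xi_S$ be the partial word on $V$ that is $1$ on $\sigma(S)$, is $0$ on $\sigma([m]\setminus S)$, and is blank elsewhere.

\begin{claim}\label{errors}
For every $S\subseteq[m]$ we have $\E\,d(\xi_S,\cA)\le2\eta/\eps$.
\end{claim}

\begin{proof}
Let $N'=(1-\eps)|V|$. The conditions
\[
pN'\ge|S|+\eps m,\qquad(1-p)N'\ge m-|S|+\eps m
\]
confine $p$ to a closed subinterval of $(0,1)$ of length $1-(1+2\eps)m/N'$. This length is at least $\eps$, because $(1-\eps)^2(1+5\eps)\ge1+2\eps$. So some $p\in\Pi$ satisfies both conditions.

Obtain $\xi$ from a $\mu_p$-random word on $V$ by blanking each position independently with probability $\eps$. By Lemma \ref{coupling},
\[
\E\,d(\xi,\cA)\le\frac1{2\eps}\ln\frac1{1-\eta}\le\frac\eta\eps .
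\]
By Chebyshev's inequality, with probability at least $\frac12$ the word $\xi$ has at least $|S|$ ones and at least $m-|S|$ zeros. Condition on this event, which at most doubles the expectation. Keep $|S|$ randomly chosen ones and $m-|S|$ randomly chosen zeros, and blank everything else. This does not increase the distance to $\cA$. The resulting partial word has a law invariant under permutations of $V$, so it has the same law as $\xi_S$.
\end{proof}

Now let $|\cS|\le Km$. By Claim \ref{errors}, some injection $\sigma$ satisfies
\[
\sum_{S\in\cS}d(\xi_S,\cA)\le Km\cdot2\eta/\eps=\eps m .
\]
Thus there are good sets $T_S$ for $S\in\cS$, and a set $J\subseteq[m]$ with $|J|\le\eps m\le|R|$, such that
\[
\sigma(i)\in T_S\iff i\in S\qquad\text{for all }i\notin J\text{ and all }S\in\cS .
\]
Let $\sigma'$ agree with $\sigma$ outside $J$ and map $J$ injectively into $R$. Since $T_S$ is good, some $G\in\G$ has $G\cap(V\cup R)=T_S\cup\sigma'(S\cap J)$. Then $\sigma'^{-1}(G)=S$. Hence $\G$ contains $\cS$ as a trace. \qed

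\section{Proofs of Theorems \ref{main} and \ref{layered}}\label{sec:main}

\subsection{The upper bound}

Let $0<\eps\le1/100$, and let $P$ be a three-layered poset on $r$ elements, with $r$ large in terms of $\eps$. Apply Lemma \ref{reduction} with $q=\lceil\eps r\rceil$. Then $\eps r\le m\le2r$ and $|\cS_P|\le m/\eps$, so Theorem \ref{traces} allows us to take $L=(1+\eps)m$. Since $(1+\eps)/(1-4\eps)\le1+6\eps$, every induced $P$-free family $\F\subseteq2^{[n]}$ satisfies
\begin{equation}\label{lubell}
\ell(\F)\le|A|+|C|+14\eps r+w(\F)/\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{layered}]
Let $\F_0$ consist of the members of $\F$ with size in $[n/4,3n/4]$. Then $w(\F_0)\le(n/2+1)\cdot2/(n/4+1)\le4$, and $|\F_0|\le\ell(\F_0)\mb$. The number of other members is at most $2^{n+1}e^{-n/8}=O\big(\mb\big)$. Applying \eqref{lubell} to $\F_0$ gives $|\F|\le(|A|+|C|+15\eps r)\mb$ for large $r$. Now rescale $\eps$.
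\end{proof}

\subsection{The lower bound}

\begin{thm}[Kleitman--Rothschild \cite{KR}]\label{kr}
Almost every poset on $r$ elements is three-layered with $|A|=(\frac14+o(1))r$, $|B|=(\frac12+o(1))r$ and $|C|=(\frac14+o(1))r$.
\end{thm}

Fix a partition $(A,B,C)$ of $[r]$ with these sizes. A three-layered poset with these layers is the same thing as a pair of arbitrary bipartite graphs, one between $A$ and $B$ and one between $C$ and $B$. A uniformly random such poset is therefore given by two independent uniformly random bipartite graphs.

\begin{claim}\label{rect}
With probability $1-o(1)$, there are $(\frac1{16}+o(1))r^2$ non-adjacent pairs in $A\times B$, and all $A'\subseteq A$ and $B'\subseteq B$ with no edge between them satisfy
\[
|A'||B'|\le\Big(\frac14+o(1)\Big)r\Big(1-\frac{|A'|}{|A|}\Big).
\]
The same holds with $C$ in place of $A$.
\end{claim}

\begin{proof}
By the Chernoff bound, the count of non-adjacent pairs is as stated with probability $1-o(1)$. With the same probability, for every $j<20$, any $j$ vertices on one side have a $2^{-j}+o(1)$ fraction of the other side as common non-neighbours.

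Let $s=|A'|$ and $t=|B'|$, both nonzero. If $s<20$, then $st\le(s2^{-s}+o(1))|B|\le(\frac14+o(1))r$ and $s/|A|=o(1)$, as required. In the other cases it suffices to show that $st\le(\frac18+o(1))r$, because $s\le(\frac12+o(1))|A|$. If $t<20$, then $st\le(t2^{-t}+o(1))|A|\le(\frac18+o(1))r$.

Finally, let $20\le u\le v$ and $uv\ge r/8$. The expected number of edgeless pairs $(A',B')$ with $\{s,t\}=\{u,v\}$ is at most
\[
2r^u(er/v)^v2^{-uv}\le2\big(r2^{-v/2}\big)^u\big(8eu2^{-u/2}\big)^v\le2r^{-20}.
\]
Here we used $8eu2^{-u/2}<1$ and $v\ge\sqrt{r/8}$. Summing over $u$ and $v$, with probability $1-o(1)$ no such pair exists.
\end{proof}

Call a poset with layers $(A,B,C)$ \emph{typical} if it satisfies Claim \ref{rect} and every element of $B$ has a neighbour in $A$ and a neighbour in $C$. For each partition with the sizes above, a $1-o(1)$ fraction of the posets with these layers are typical, uniformly in the partition. A typical poset determines its layers, since $A$ and $C$ are its sets of minimal and maximal elements. Summing over partitions, the atypical ones are thus a $o(1)$ fraction of all posets on $[r]$. By Theorem \ref{kr}, almost every poset is typical.

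\begin{claim}\label{levels}
If $P$ is typical, then $e^{\#}(P)\ge(\frac12-o(1))r$.
\end{claim}

\begin{proof}
Let $f$ be an induced copy of $P$ in $2^{[n]}$. Put $U=\bigcup_{x\in A}f(x)$ and $I=\bigcap_{z\in C}f(z)$, so that $U\subseteq I$. For $u\in U$ let
\[
A_u=\{x\in A:u\in f(x)\},\qquad B_u=\{y\in B:u\notin f(y)\}.
\]
There is no edge between $A_u$ and $B_u$. As the copy is induced, every non-adjacent pair in $A\times B$ lies in some $A_u\times B_u$. Claim \ref{rect} therefore gives
\[
\sum_{u\in U}\Big(1-\frac{|A_u|}{|A|}\Big)\ge\frac{(\frac1{16}-o(1))r^2}{(\frac14+o(1))r}=\Big(\frac14-o(1)\Big)r .
\]
Choose $x\in A$ and $z\in C$ uniformly at random. The left side is the expected size of $(f(z)\setminus f(x))\cap U$. The dual argument for $C$ and $B$ shows that the expected size of $(f(z)\setminus f(x))\setminus I$ is also at least $(\frac14-o(1))r$. These two sets are disjoint, and $f(x)\subset f(z)$. Hence $|f(z)|-|f(x)|\ge(\frac12-o(1))r$ for some $x$ and $z$. So $f$ does not fit into fewer consecutive levels than this.
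\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorems \ref{layered} and \ref{kr}. By Claim \ref{levels}, for almost every $P$ the union of the $\lfloor(1-\eps)r/2\rfloor$ middle levels is induced $P$-free. For $n\ge r^3$, each of these levels has $(1-O(1/r))\mb$ members.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heighttwo}]
A poset and its dual have the same extremal function. So we may assume that $P$ has a lower layer $A$ and an upper layer $B$ with $|A|\le r/2$. Theorem \ref{layered} with $C=\emptyset$ gives the upper bound.

For the lower bound, which is in \cite{LM}, let $a=\lfloor r/2\rfloor$ and take the standard example: $x_i<y_j$ if and only if $i\ne j$, for $i,j\in[a]$. Add an isolated element if $r$ is odd. In an induced copy $f$, choose $u_i\in f(x_i)\setminus f(y_i)$. These elements are distinct, and $u_3,\dots,u_a\in f(y_1)\setminus f(x_2)$. Hence $e^{\#}\ge a-2$.
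\end{proof}

\begin{proof}[Proof of Corollary \ref{ramsey}]
Give each colour $e^{\#}(P)$ consecutive levels. This shows that $R_k(P)\ge ke^{\#}(P)$, and Claim \ref{levels} gives the lower bound. For the upper bound let $n=\lceil(\frac12+15\eps)kr\rceil$. Some colour class $\F$ has $\ell(\F)\ge(n+1)/k>(\frac12+15\eps)r$, and $w(\F)\le2+2\ln(n+1)=O(\sqrt r)$. By \eqref{lubell} and Theorem \ref{kr}, for almost every $P$ this class contains an induced copy of $P$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Some restriction on $|\cS|$ is needed in Theorem \ref{traces}. Let $E$ consist of a very large and equal number of copies of each vector of $\mathbb F_2^k$, and let $\G$ consist of the linearly independent sets and their complements. Any $k-j$ uniformly random vectors are independent with probability at least $1-2^{-j}$, so $\ell(\G)=2k-O(1)$. Now let $j=\lceil\log_2k\rceil$. The linear dependencies among any $k+j$ elements form a binary linear code of dimension at least $j$. The average weight of its nonzero words is at most $k/2+O(\log k)$. Hence every set of at least $3k/2+O(\log k)$ elements splits into two dependent parts, and neither part is a trace of $\G$ on that set. So a family of Lubell mass $(\frac43-o(1))m$ need not shatter any $m$-element set.

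\medskip

Our results cover almost all posets, but not all of them. For weak copies, Erd\H{o}s's theorem says that the chain is the hardest poset of a given size to force. It is natural to expect that this remains asymptotically true for induced copies.

\begin{conj}\label{conj}
For every $\eps>0$, every sufficiently large poset $P$ satisfies $La^{\#}(n,P)\le(1+\eps)|P|\mb$ for all $n$.
\end{conj}

Theorem \ref{layered} proves this for three-layered posets. For arbitrary posets we have not proved it, even with a large absolute constant in place of $1+\eps$. The obstacle is that Theorem \ref{traces} gives no control over the chosen sets outside the image of $\sigma$. This is harmless when they represent an antichain, but sets representing comparable elements must be nested on those coordinates as well.

\end{document}
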